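\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newtheorem*{main:LM}{Theorem~\ref{thrm:LM}}
\newtheorem*{main:PP}{Theorem~\ref{thrm:PP}}
\newtheorem*{main:micro}{Theorem~\ref{thrm:micro}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\defeq}{\mathbin{\vcentcolon =}}

\DeclareMathOperator{\F}{F}
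\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\title[Depth at infinity]{Independent subgroups of the Lodha--Moore groups, and the depth of homotopy at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaremsky proved that the Lodha--Moore groups have trivial homotopy groups at infinity. We sharpen this to an estimate of optimal order: a sphere at distance more than $C\log v+O(1)$ from an arbitrary set of $v$ group elements can be contracted without meeting that set. The constant $C$ does not depend on the dimension of the sphere, and the logarithm is needed in every dimension. The same holds for every non-solvable group of type $\F_\infty$ of piecewise projective homeomorphisms of the line, and among non-trivial groups of this kind it is exactly the non-solvable ones that have trivial homotopy groups at infinity. We also prove that a group of type $\F_n$ acting faithfully on a Hausdorff space is $(n-1)$-connected at infinity as soon as no rigid stabilizer of a non-empty open set is locally finite.
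\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The Lodha--Moore groups \cite{lodha16} are four overgroups of Thompson's group $F$ inside Monod's group of piecewise projective homeomorphisms of the line \cite{monod13}. They are non-amenable, they have no non-abelian free subgroups, and they are of type $\F_\infty$ \cite{lodha20}. These are three of the four properties that Geoghegan predicted for $F$ in 1979. The fourth is the triviality of all homotopy groups at infinity. For $F$ itself, see \cite{brown84,brin85} and, for non-amenability, the recent \cite{openai26,kim26}.

Zaremsky \cite{zaremsky16} established the fourth property for the Lodha--Moore groups. He wrote each of them as an ascending HNN extension of another, and then applied a theorem of Mihalik \cite{mihalik85} and a cohomological induction due to Brown and Geoghegan \cite{brown84}. The same paper began the computation of their BNSR-invariants, which was finished in \cite{lodha23}. The argument at infinity does not say how far out a sphere must be before it can be contracted, and it does not pass to subgroups. We settle the first point up to constant factors, and the second for all subgroups of type $\F_\infty$.

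Fix a word metric on a group, and consider the universal cover of a classifying space with finite skeleta. Let $\delta_k(v)$ be the least $R$ such that, for every set $K$ of at most $v$ group elements, every $k$-sphere that avoids the $R$-neighborhood of $K$ can be contracted in the complement of $K$ (Definition~\ref{def:depth}). We call $\delta_k$ the $k$th \emph{depth function}. If all the $\delta_k$ are finite then the homotopy groups at infinity are trivial.

\begin{main:LM}
Every Lodha--Moore group has uniformly logarithmic depth. That is, there are constants $0<c\le C$ such that in every dimension $k\ge0$,
$$c\log v-O(1)\le\delta_k(v)\le C\log v+O(1)\text{,}$$
where only the additive terms depend on $k$.
\end{main:LM}

In particular there is a single $\lambda$ such that, for every $k$, any $k$-sphere outside the ball of radius $\lambda r+O(1)$ can be contracted outside the ball of radius $r$ (Corollary~\ref{cor:balls}).

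The proof uses no HNN decompositions, and it needs no finiteness properties of subgroups beyond finite generation. For this reason it applies to subgroups of the Lodha--Moore groups, and indeed of Monod's group.

\begin{main:PP}
Let $H$ be a group of type $\F_n$ of orientation-preserving piecewise projective homeomorphisms of the line.
\begin{itemize}
\item[(i)] Either $H$ is metabelian of finite Hirsch length, or $H$ is $(n-1)$-connected at infinity.
\item[(ii)] If $H$ is not solvable, then it has uniformly logarithmic depth.
\item[(iii)] If $H$ is non-trivial and of type $\F_\infty$, then it has trivial homotopy groups at infinity if and only if it is not solvable.
\end{itemize}
\end{main:PP}

So inside Monod's group, which has no non-abelian free subgroups, Geoghegan's fourth property is a consequence of type $\F_\infty$ and non-amenability. The method is also not tied to the line.

\begin{main:micro}
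Let $G$ be a group of type $\F_n$ acting faithfully by homeomorphisms on a non-empty Hausdorff space. If no rigid stabilizer of a non-empty open set is locally finite, then $G$ is $(n-1)$-connected at infinity. If each of these rigid stabilizers has a finitely generated subgroup of exponential growth, then $G$ has logarithmic depth. If these subgroups can be taken conjugate to one another, then $G$ has uniformly logarithmic depth.
\end{main:micro}

All three results come from one construction (Proposition~\ref{prop:push}). We color the vertices of a filling disk, and move the disk near each vertex along subgroups that commute with those used at the neighboring vertices. Counting shows that the endpoints of these motions can be chosen so that the disk misses $K$. Exponential growth makes the motions short, and staggering them keeps their total length independent of the dimension, up to an additive constant.

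The vanishing of $H^*(G;\Z G)$, which is the homological counterpart of trivial homotopy at infinity, was proved for $V$ by Brown \cite[Theorem~4.21]{brown87} and for a class of local similarity groups by Sauer and Thumann \cite{sauer14}. The idea that large commuting subgroups force vanishing is central there and in \cite{bader14}. The closest precedent for the hypothesis of Theorem~\ref{thrm:micro} is the theorem of Fournier-Facio, Wu and Zaremsky \cite{fournier26} that a group with non-amenable rigid stabilizers is $\ell^2$-invisible. These results are homological and not quantitative. For loops, Mihalik \cite{mihalik26} has a recent criterion for simple connectivity at infinity. The rate at which $\pi_1$ vanishes at infinity was introduced by Funar and Otera \cite{funar03}, and is known to be linear for several classes of groups \cite{funar03,funar15}. Fillings in right-angled Artin groups are pushed away from balls in \cite{abrams13}. We know of no earlier bound on the depth in higher dimensions, even for $F$.

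We have not been able to weaken ``not locally finite'' to ``non-trivial'' in Theorem~\ref{thrm:micro}; see Question~\ref{quest:loc_fin}.

\medskip

Section~\ref{sec:groups} introduces the groups, and in Section~\ref{sec:indep} we find the commuting subgroups that we need. Section~\ref{sec:depth} defines the depth functions and explains how to pass between maps to a complex and functions to the group. The pushing construction is in Section~\ref{sec:push}. In Section~\ref{sec:computations} we bound the depth from above and below, and deduce the theorems.

\section{The groups}\label{sec:groups}

All actions are on the left. The \emph{support} $\supp(g)$ of a permutation $g$ is the set of points it moves, and the support of a group is the union of the supports of its elements. The \emph{rigid stabilizer} of a set $U$ consists of the elements with support in $U$.

\subsection{The Lodha--Moore groups}

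Define homeomorphisms $x$ and $y$ of the Cantor set $2^\N$ by
\begin{align*}
x(00\eta)&=0\eta\text{,} & x(01\eta)&=10\eta\text{,} & x(1\eta)&=11\eta\text{,}\\
y(00\eta)&=0\,y(\eta)\text{,} & y(01\eta)&=10\,y^{-1}(\eta)\text{,} & y(1\eta)&=11\,y(\eta)\text{.}
\end{align*}
For a finite binary word $s$, let $x_s$ send $s\eta$ to $s\,x(\eta)$ and fix the sequences that do not begin with $s$. Define $y_s$ in the same way. The $x_s$ generate $F$. A \emph{Lodha--Moore group} is generated by $F$ and the $y_s$, where one either allows all $s$, or excludes the words $0^m$ ($m\ge0$), or excludes the words $1^m$, or excludes both.

\begin{cit}\cite{lodha20}\label{cit:F_infty}
The Lodha--Moore groups are of type $\F_\infty$.
\end{cit}

Lodha treats the smallest group. The other three are obtained from it by ascending HNN extensions \cite{zaremsky16}, and so are also of type $\F_\infty$.

Let $F(s)\cong F$ be generated by the $x_t$ such that $t$ begins with $s$. We need two standard facts \cite{cannon96}. First, $F$ has exponential growth. Second, if each of $s$ and $s'$ contains both a $0$ and a $1$, then some element of $F$ sends $s\eta$ to $s'\eta$ for all $\eta$, and so conjugates $F(s)$ to $F(s')$. This gives:

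\begin{observation}\label{obs:F}
In the standard action of $F$ on $2^\N$, on $[0,1]$ or on the circle, every non-empty open set contains the support of a conjugate of $F(10)$. \qed
\end{observation}

\subsection{Piecewise projective groups}

Let $\PP$ be the group of orientation-preserving homeomorphisms of $\R$ that are piecewise in $\PSL_2(\R)$, with finitely many pieces. It is torsion-free. It contains the group $\PL_+([0,1])$ of increasing piecewise linear homeomorphisms of the interval, and copies of the Lodha--Moore groups \cite{lodha16,burillo18}.

Let $H\le\PP$ be finitely generated. The support of each generator has finitely many components, so $\supp(H)$ is a finite union of disjoint open intervals $J_1,\dots,J_d$. Each $J_i$ is $H$-invariant, and every orbit in $J_i$ accumulates at both ends of $J_i$. Let $H_c$ be the subgroup of elements whose support lies in a compact subset of $\supp(H)$.

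\begin{observation}\label{obs:germs}
The subgroup $H_c$ is normal and $H/H_c$ is metabelian. If $H\le\PL_+([0,1])$ then $H/H_c$ is abelian.
\end{observation}

\begin{proof}
The subgroup $H_c$ is the kernel of the homomorphism recording the one-sided germs at the $2d$ ends of the $J_i$. The germs at one end lie in a point stabilizer in $\PSL_2(\R)$, which is metabelian. In the piecewise linear case they are determined by their slopes.
\end{proof}

The next lemma is a known displacement principle; compare \cite{calegari07,campagnolo23}. We include a short proof.

\begin{lemma}[Displacement]\label{lem:displace}
For any compact $Z\subseteq\supp(H)$ there is $t\in H$ such that the sets $t^jZ$ ($j\in\Z$) are pairwise disjoint.
\end{lemma}

\begin{proof}
An increasing map that moves an interval $E$ off itself has all the iterates of $E$ disjoint. So it suffices to show that, given compact intervals $E_i\subseteq J_i$ for $1\le i\le e$, one element of $H$ moves each $E_i$ off itself. We induct on $e$, the case $e=0$ being trivial.

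Choose $u_\pm\in H$ with $u_-E_e<E_e<u_+E_e$. For $i<e$ let $E_i'\subseteq J_i$ be a compact interval containing $E_i$, $u_\pm E_i$ and $u_+^{-1}E_i$, and by induction choose $h$ moving each $E_i'$ off itself. Then each of $hu_-$, $hu_+$ and $u_+h$ moves $E_i$ off itself for all $i<e$. If $hu_-E_e$ or $hu_+E_e$ misses $E_e$ we are done. Otherwise $hE_e$ lies between two points of $E_e$. Then $u_+hE_e\subseteq u_+E_e$, which misses $E_e$.
\end{proof}

\begin{corollary}\label{cor:exp_subgroup}
If $H$ is not solvable, then $H_c$ has a finitely generated subgroup of exponential growth.
\end{corollary}

\begin{proof}
By Observation~\ref{obs:germs}, $H_c$ is not metabelian, so it has a finitely generated subgroup $A$ that is not metabelian. By the same observation there is $1\ne a\in A_c$. Apply Lemma~\ref{lem:displace} to $A$ and the closure of $\supp(a)$ to get $t\in A$. The $2^r$ elements $\prod_{j=0}^{r-1}t^ja^{\varepsilon_j}t^{-j}$, for $\varepsilon_j\in\{0,1\}$, are distinct and have length at most $3r$ in $a$ and $t$.
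\end{proof}

\section{Independent subgroups}\label{sec:indep}

From now on $G$ is a finitely generated group with a fixed finite symmetric generating set. We write $|g|$ for word length, $d(g,h)=|g^{-1}h|$ for the word metric, and $B(r)$ for the closed ball of radius $r$ about $1$. Thus $KB(r)$ is the $r$-neighborhood of $K\subseteq G$. The cardinality of $K$ is $\#K$.

\begin{definition}[Independent, plentiful]
Subgroups $A_1,\dots,A_m$ of $G$ are \emph{$\rho$-independent} if, for all $a_1,\dots,a_m\in B(\rho)$, the conjugates $a_iA_ia_i^{-1}$ commute pairwise and generate their direct product. A collection $\cA$ of infinite finitely generated subgroups is \emph{plentiful} if for all $m$ and $\rho$ it has $m$ members that are $\rho$-independent.
\end{definition}

If $G$ acts faithfully on a set and the sets $B(\rho)\supp(A_i)$ are pairwise disjoint, then the $A_i$ are $\rho$-independent. This accounts for the first two of our three sources of plentiful collections.

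\begin{lemma}[Small supports]\label{lem:micro_plenty}
Let $G$ act faithfully by homeomorphisms on a non-empty Hausdorff space $X$. Let $\cA$ be a collection of infinite finitely generated subgroups such that every non-empty open set contains the support of a member of $\cA$. Then $\cA$ is plentiful.
\end{lemma}

\begin{proof}
A non-empty support has at least two points, so $X$ has no isolated points and is infinite. Choose $p_1,\dots,p_m\in X$ in turn with $p_j\notin B(2\rho)\{p_1,\dots,p_{j-1}\}$. The finite sets $B(\rho)p_i$ are pairwise disjoint. Since $X$ is Hausdorff, there are open sets $U_i\ni p_i$ with the $B(\rho)U_i$ pairwise disjoint. Take $A_i\in\cA$ supported in $U_i$.
\end{proof}

\begin{lemma}[Compact supports]\label{lem:PP_plenty}
Let $H\le\PP$ be finitely generated, and let $A\le H_c$ be non-trivial and finitely generated. Then the conjugates of $A$ in $H$ are plentiful.
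\end{lemma}

\begin{proof}
The group $A$ is infinite, and its support lies in a compact set $Z\subseteq\supp(H)$. Using Lemma~\ref{lem:displace}, choose $g_1,\dots,g_m\in H$ in turn so that $g_j$ moves the compact set $Z\cup\bigcup_{i<j}B(2\rho)g_iZ$ off itself. Then the sets $B(\rho)g_iZ$ are pairwise disjoint, so the $g_iAg_i^{-1}$ are $\rho$-independent.
\end{proof}

\begin{lemma}[Normal subgroups]\label{lem:normal_plenty}
Let $N$ be normal in $G$. Suppose that for every finitely generated $L\le N$, some infinite finitely generated $A\le N$ commutes with $L$ and meets $L$ trivially. Then the infinite finitely generated subgroups of $N$ are plentiful.
\end{lemma}

\begin{proof}
Choose $A_1,\dots,A_m$ in turn, obtaining $A_j$ from the subgroup $L_j$ generated by the $gA_ig^{-1}$ with $i<j$ and $g\in B(2\rho)$. Let $a_1,\dots,a_m\in B(\rho)$. Then $a_jL_ja_j^{-1}$ contains $a_iA_ia_i^{-1}$ for all $i<j$, and it commutes with $a_jA_ja_j^{-1}$ and meets it trivially. By induction on $j$ the product is direct.
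\end{proof}

\section{Depth at infinity}\label{sec:depth}

Let $G$ be of type $\F_n$, with $n\ge1$. Let $Y$ be the $n$-skeleton of the universal cover of a $K(G,1)$ with finite $n$-skeleton. It is locally finite and $(n-1)$-connected. Following \cite[Chapter~17]{geoghegan08}, an infinite group $G$ is \emph{$(n-1)$-connected at infinity} if for every compact $Z\subseteq Y$ there is a compact $Z'\supseteq Z$ such that every map $S^k\to Y\setminus Z'$ with $k<n$ extends to a map $D^{k+1}\to Y\setminus Z$. It has \emph{trivial homotopy groups at infinity} if this holds for all $n$.

Fix a compact $Q\subseteq Y$ with $GQ=Y$. The translates of $Q$ form a locally finite family, and every compact set lies in $KQ$ for some finite $K\subseteq G$.

\begin{definition}[Depth]\label{def:depth}
For $0\le k<n$ and $v\ge1$, let $\delta_k(v)$ be the least integer $R\ge0$ with the following property, or $\infty$ if there is none. For every $K\subseteq G$ with $\#K\le v$, every map $S^k\to Y\setminus KB(R)Q$ extends to a map $D^{k+1}\to Y\setminus KQ$.

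We say that $G$ has \emph{logarithmic depth} if for every $n$ such that $G$ is of type $\F_n$, and every choice of $Y$ and $Q$, there are $c,C,C'>0$ with
$$c\log v-C'\le\delta_k(v)\le C\log v+C'\quad\text{for all }k<n\text{ and }v\ge1\text{.}$$
The depth is \emph{uniformly logarithmic} if $c$ and $C$ can be chosen independently of $n$, $Y$ and $Q$.
\end{definition}

If $G$ is infinite and $\delta_k(v)<\infty$ for all $k<n$ and all $v$, then $G$ is $(n-1)$-connected at infinity.

It will be easier to deform functions to $G$ than maps to $Y$. Call a function $\Phi$ from a space $W$ to $G$ \emph{$\rho$-continuous} if every point of $W$ has a neighborhood whose image has diameter at most $\rho$. If $W$ is a compact polyhedron then $\Phi(W)$ is finite, and in any fine enough triangulation the image of each simplex has diameter at most $\rho$.

Fix an integer $\rho_0$ such that $gQ\cap hQ\ne\emptyset$ implies $d(g,h)\le\rho_0$. A \emph{label} for a map $f\colon W\to Y$ is any function $\Phi\colon W\to G$ with $f(w)\in\Phi(w)Q$ for all $w$. Labels are $\rho_0$-continuous, since a small neighborhood of $f(w)$ meets only those translates of $Q$ that contain $f(w)$. The passage in the other direction is a standard induction on skeleta.

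\begin{lemma}[Approximation]\label{lem:approx}
For every $\rho$ there is an integer $\rho'$ with the following property. Let $W$ be a compact polyhedron of dimension at most $n$, let $W_0$ be a possibly empty subpolyhedron, and let $\Phi\colon W\to G$ be $\rho$-continuous. Then every map $W_0\to Y$ labeled by $\Phi|_{W_0}$ extends to a map $f\colon W\to Y$ with $f(w)\in\Phi(w)B(\rho')Q$ for all $w$.
\end{lemma}

\begin{proof}
Any compact subset of $Y$ lies in a finite subcomplex $L$, and the inclusion $L^{(n-1)}\to Y$ is null-homotopic by a homotopy with compact image. So by cellular approximation, for every $r$ there is $r^*\ge r$ such that every map $S^j\to B(r)Q$ with $j<n$ extends to a map $D^{j+1}\to B(r^*)Q$.

Triangulate $(W,W_0)$ so that the image of each simplex under $\Phi$ has diameter at most $\rho$. Put $r_0=0$ and $r_{j+1}=(r_j+\rho)^*+\rho$. We define $f$ on $W_0\cup W^{(j)}$ so that $f(w)\in\Phi(w)B(r_j)Q$. For $j=0$, send each vertex $w\notin W_0$ into $\Phi(w)Q$. If $\tau$ is a $(j+1)$-simplex not in $W_0$ and $g\in\Phi(\tau)$, then $f(\partial\tau)\subseteq gB(r_j+\rho)Q$. So $f$ extends over $\tau$ inside $gB((r_j+\rho)^*)Q$, which lies in $\Phi(w)B(r_{j+1})Q$ for every $w\in\tau$. Take any integer $\rho'\ge r_n$.
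\end{proof}

\section{Pushing off finite sets}\label{sec:push}

We begin with the counting argument, which is an instance of the method of conditional expectations.

\begin{lemma}[Avoidance]\label{lem:avoid}
Consider finitely many variables, each ranging over a finite set, and finitely many constraints. Suppose that each constraint involves exactly $q$ variables and forbids at most $v$ tuples of values for them, where $v\ge1$. Suppose that each variable is involved in at most $M$ constraints and has more than $Mv^{1/q}$ possible values. Then some assignment of values violates no constraint.
\end{lemma}

\begin{proof}
Assign the values one at a time. For a constraint $\gamma$, let $N_\gamma$ be the number of its forbidden tuples that agree with the values assigned so far. Suppose that the next variable ranges over $T$. For each $\gamma$ that involves it and has $N_\gamma>0$, let $N_\gamma(b)$ be what $N_\gamma$ becomes if we choose $b\in T$. Then $\sum_{b\in T}N_\gamma(b)/N_\gamma=1$. Summing over these $\gamma$, we find $b\in T$ with
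$$\sum_\gamma N_\gamma(b)/N_\gamma\le M/\#T<v^{-1/q}\text{,}$$
and we choose this $b$. Each $N_\gamma$ starts out at most $v$, and as long as it is positive it is multiplied by less than $v^{-1/q}$ whenever one of its $q$ variables is assigned. So at the end $N_\gamma<1$.
\end{proof}

Let $A$ be a group with a finite symmetric generating set $\Sigma$ containing $1$. A \emph{step path} in $A$ is a function $\beta\colon[0,1]\to A$ obtained by cutting $[0,1]$ into finitely many intervals of positive length, and assigning to them the successive vertices of an edge path in the Cayley graph. Every $t\in[0,1]$ has a neighborhood on which $\beta$ takes values in $\beta(t)\Sigma$.

Given $n$, we put
$$q\defeq n+1\quad\text{and}\quad\cI\defeq\{0,\dots,n\}\times\{1,\dots,2q\}\text{.}$$
The first coordinate of $\alpha=(i,j)\in\cI$ will be a color, and the second a time slot. In the next proposition it is essential that $\rho_1$ does not depend on $K$.

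\begin{proposition}[Pushing]\label{prop:push}
Let $(A_\alpha)_{\alpha\in\cI}$ be $\rho$-independent subgroups of $G$, with finite symmetric generating sets $\Sigma_\alpha\ni1$. There are constants $\rho_1$ and $M$ for which the following holds.

Let $K\subseteq G$ with $\#K\le v$, where $v\ge 1$. For each $\alpha$ let $T_\alpha$ be a ball about $1$ in the word metric of $(A_\alpha,\Sigma_\alpha)$, and suppose that $\#T_\alpha>Mv^{1/q}$ and $T_\alpha\subseteq B(r)$. Let $W$ be a compact polyhedron of dimension at most $n$, and let $\Phi\colon W\to G$ be $\rho$-continuous. Then there is a $\rho_1$-continuous function $\Psi\colon W\times[0,1]\to G$ such that for all $w$ and $s$,
\begin{itemize}
\item[(a)] $\Psi(w,0)=\Phi(w)$,
\item[(b)] $d(\Psi(w,s),\Phi(w))\le3q(r+2\rho)$, and
\item[(c)] $\Psi(w,1)\notin K$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lambda$ bound the lengths in $G$ of the elements of the $\Sigma_\alpha$, and put
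$$M\defeq(\#B(\rho))^q\,2^{\#\cI}\quad\text{and}\quad\rho_1\defeq2\bigl(\#\cI\cdot(\Lambda+2\rho)+\rho\bigr)\text{.}$$

\emph{Step 1: choosing the endpoints.} Introduce a variable $b_{g,\alpha}$, ranging over $T_\alpha$, for each $g\in\Phi(W)B(\rho)$ and $\alpha\in\cI$. Introduce a constraint for each triple $(h,a,\cJ)$, where $h\in\Phi(W)$, $a=(a_0,\dots,a_n)\in B(\rho)^q$, and $\cJ\subseteq\cI$ has $q$ elements. It involves the $q$ variables $b_{ha_i,\alpha}$ with $\alpha=(i,j)\in\cJ$. It forbids the restrictions to $\cJ$ of those tuples $(b_\alpha)\in\prod_{\alpha\in\cI}T_\alpha$ for which
\begin{equation}\label{eq:forbidden}
h\prod_{\alpha=(i,j)\in\cI}a_ib_\alpha a_i^{-1}\in K\text{.}
\end{equation}
By $\rho$-independence, the left side of \eqref{eq:forbidden} is an injective function of $(b_\alpha)$. So the constraint forbids at most $v$ tuples. If a constraint involves $b_{g,(i,j)}$ then $h=ga_i^{-1}$, so the constraint is determined by $a$ and $\cJ$. Hence each variable is involved in at most $M$ constraints. By Lemma~\ref{lem:avoid} we can fix values $b_{g,\alpha}$ that violate no constraint.

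For each $g$ and each $\alpha=(i,j)$, choose a step path $\beta_{g,\alpha}$ with values in $T_\alpha$ such that
$$\beta_{g,\alpha}(t)=1\text{ for }t\le\frac{j-1}{2q}\quad\text{and}\quad\beta_{g,\alpha}(t)=b_{g,\alpha}\text{ for }t\ge\frac{j}{2q}\text{.}$$

\emph{Step 2: defining $\Psi$.} Triangulate $W$ so that the image of each simplex under $\Phi$ has diameter at most $\rho$, and pass to the barycentric subdivision. Its vertices can be colored by $0,\dots,n$ so that the vertices of each simplex have distinct colors.

Let $\sigma$ be a closed simplex and $w\in\sigma$. If $\sigma$ has a vertex $z$ of color $i$, put $g_i=\Phi(z)$ and let $t_i$ be the barycentric coordinate of $w$ at $z$. Otherwise let $g_i$ be a fixed element of $\Phi(\sigma)$ and put $t_i=0$. The $g_i$ depend only on $\sigma$, and $\sum_it_i=1$. Write $h=\Phi(w)$ and $a_i=h^{-1}g_i\in B(\rho)$. Define
\begin{equation}\label{eq:Psi}
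\Psi(w,s)\defeq\Bigl(\prod_{\alpha=(i,j)\in\cI}g_i\,\beta_{g_i,\alpha}(st_i)\,g_i^{-1}\Bigr)h=h\prod_{\alpha=(i,j)\in\cI}a_i\,\beta_{g_i,\alpha}(st_i)\,a_i^{-1}\text{.}
\end{equation}
The subgroups $g_iA_\alpha g_i^{-1}=h(a_iA_\alpha a_i^{-1})h^{-1}$ commute pairwise, so the order of the factors is irrelevant. The factors with $t_i=0$ are trivial, so the value does not depend on $\sigma$. Property (a) is clear.

\emph{Step 3: $\rho_1$-continuity.} Let $(w',s')$ be close enough to $(w,s)$. Then some simplex $\sigma$ contains both $w$ and $w'$, and we use it for both points. Writing $t_i'$ for the coordinates of $w'$, we have $\beta_{g_i,\alpha}(s't_i')=\beta_{g_i,\alpha}(st_i)\varepsilon_\alpha$ with $\varepsilon_\alpha\in\Sigma_\alpha$. Since the $g_iA_\alpha g_i^{-1}$ commute, the first expression in \eqref{eq:Psi} gives
$$\Psi(w,s)^{-1}\Psi(w',s')=h^{-1}\Bigl(\prod_\alpha g_i\varepsilon_\alpha g_i^{-1}\Bigr)\Phi(w')=\Bigl(\prod_\alpha a_i\varepsilon_\alpha a_i^{-1}\Bigr)h^{-1}\Phi(w')\text{.}$$
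This has length at most $\rho_1/2$.

\emph{Step 4: properties (b) and (c).} The factor of \eqref{eq:Psi} indexed by $(i,j)$ is trivial unless $j-1<2qt_i$. So at most $\sum_i\lceil2qt_i\rceil\le3q$ factors are non-trivial. In the second expression each factor has length at most $r+2\rho$, which proves (b).

Now let $s=1$. If $\alpha=(i,j)$ with $j\le2qt_i$, then $\beta_{g_i,\alpha}(t_i)=b_{g_i,\alpha}$. The number of such $\alpha$ is $\sum_i\lfloor2qt_i\rfloor>2q-q=q$, so we can choose a set $\cJ$ of $q$ of them. If $\Psi(w,1)$ were in $K$, then the second expression in \eqref{eq:Psi} would show that the constraint $(h,a,\cJ)$ is violated. This proves (c).
\end{proof}

\section{Computing the depth}\label{sec:computations}

In the first two subsections $G$ is of type $\F_n$, and $Y$, $Q$ and $\rho_0$ are as in Section~\ref{sec:depth}. Recall that for a group of exponential growth with a given finite generating set, there is $\theta>1$ such that for all integers $\ell\ge0$ the ball of radius $\ell$ has at least $\theta^\ell$ elements.

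\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $\cA$ be a plentiful collection of subgroups of $G$, and let $k<n$.
\begin{itemize}
\item[(i)] We have $\delta_k(v)<\infty$ for all $v$. Hence $G$ is $(n-1)$-connected at infinity.
\item[(ii)] If the members of $\cA$ have exponential growth, then $\delta_k(v)\le C\log v+O(1)$ for some $C$.
\item[(iii)] If moreover they are all conjugate to one subgroup $A$, then $C$ can be chosen to depend only on $A$ and the word metric of $G$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\rho_0$-independent members $(A_\alpha)_{\alpha\in\cI}$ of $\cA$, with generating sets $\Sigma_\alpha$. Let $\rho_1$ and $M$ be given by Proposition~\ref{prop:push}, and let $\rho'$ be the constant that Lemma~\ref{lem:approx} associates with $\rho_1$. Put $e=\rho'+\rho_0$. None of these depends on $v$.

Given $v$, put $v'=v\cdot\#B(e)$. The $A_\alpha$ are infinite, so there is a least $\ell$ such that for each $\alpha$ the ball $T_\alpha$ of radius $\ell$ in $A_\alpha$ has more than $M(v')^{1/q}$ elements. Let $r$ be the greatest length in $G$ of an element of any $T_\alpha$. We claim that
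\begin{equation}\label{eq:upper}
\delta_k(v)\le R\defeq3q(r+2\rho_0)+e\text{.}
\end{equation}

Let $\#K\le v$ and let $f\colon S^k\to Y\setminus KB(R)Q$ be a map. View $S^k$ as the boundary of a $(k+1)$-simplex $W$. Since $Y$ is $(n-1)$-connected, $f$ extends over $W$. Let $\Phi$ be a label for an extension, so that $d(\Phi(w),K)>R$ for $w\in S^k$. Apply Proposition~\ref{prop:push} to $\Phi$ and the set $KB(e)$, which has at most $v'$ elements, to get $\Psi$. The polyhedron
$$W'\defeq(S^k\times[0,1])\cup(W\times\{1\})$$
is a $(k+1)$-disk with boundary $S^k\times\{0\}$. The set $\Psi(W')$ misses $KB(e)$, by (b) on the first piece and by (c) on the second. By (a) and Lemma~\ref{lem:approx}, $f$ extends to $f'\colon W'\to Y$ with $f'(z)\in\Psi(z)B(\rho')Q$ for all $z\in W'$. If $f'(z)\in gQ$, then $d(g,\Psi(z))\le\rho'+\rho_0=e$, and so $g\notin K$. Thus $f'$ misses $KQ$. This proves \eqref{eq:upper} and (i).

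For (ii), let $\theta>1$ be a common growth constant for the $A_\alpha$, and let $\Lambda$ bound the lengths in $G$ of the elements of the $\Sigma_\alpha$. Then
$$\ell\le\frac{\log v}{q\log\theta}+O(1)$$
and $r\le\Lambda\ell$. The factor $q$ cancels in \eqref{eq:upper}, and we get
\begin{equation}\label{eq:constant}
\delta_k(v)\le\frac{3\Lambda}{\log\theta}\log v+O(1)\text{.}
\end{equation}

For (iii), fix once and for all a generating set $\Sigma$ of $A$, a growth constant $\theta$ for it, and a bound $\Lambda$ for the lengths in $G$ of its elements. Write $A_\alpha=u_\alpha Au_\alpha^{-1}$ and take $\Sigma_\alpha=u_\alpha\Sigma u_\alpha^{-1}$. The bound on $\ell$ is unchanged, and $r\le\Lambda\ell+2\max_\alpha|u_\alpha|$. So \eqref{eq:constant} holds with these $\theta$ and $\Lambda$, which do not depend on $n$, $Y$ or $Q$.
\end{proof}

\subsection{The lower bound}

For the opposite inequality we construct a sphere of polynomial size that has no filling close to it, and surround it by a shell $K$. The last step is the usual proof of Lebesgue's covering theorem.

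\begin{proposition}\label{prop:lower}
Let $k<n$, and suppose that $G$ contains a direct product $P=A_0\times\cdots\times A_k$ of finitely generated groups of exponential growth. Then $\delta_k(v)\ge c\log v-O(1)$, where $c=1/\log(2\cdot\#B(1))$.
\end{proposition}

\begin{proof}
Fix finite symmetric generating sets for the $A_i$, with a common growth constant $\theta>1$ and with lengths in $G$ at most $\Lambda$. Fix an integer $\kappa$ with $\theta^\kappa>(\#B(1))^3$. Let $u$ be a large integer.

At most $\#B(3u)\le(\#B(1))^{3u}$ elements of $A_i$ occur as the $i$th coordinate of an element of $P\cap B(3u)$. So some $b_i\in A_i$ of length at most $\kappa u$ in $A_i$ does not occur. Let $\beta_i$ be a step path from $1$ to $b_i$ with at most $\kappa u+1$ values. On the cube $W=[0,1]^{k+1}$ define
$$\Phi(t_0,\dots,t_k)\defeq\beta_0(t_0)\cdots\beta_k(t_k)\text{.}$$
This is $2(k+1)\Lambda$-continuous. Write $W_i^\varepsilon$ for the facet $t_i=\varepsilon$, where $\varepsilon\in\{0,1\}$. If $t\in W_i^0$ and $t'\in W_i^1$, then $\Phi(t)^{-1}\Phi(t')$ has $i$th coordinate $b_i$. Hence
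\begin{equation}\label{eq:facets}
d(\Phi(W_i^0),\Phi(W_i^1))>3u\text{.}
\end{equation}

Lemma~\ref{lem:approx} gives a map $f\colon\partial W\to Y$ with $f(t)\in\Phi(t)B(\rho')Q$, where $\rho'$ does not depend on $u$. Put $e=\rho'+\rho_0$, so that $f(t)\in gQ$ implies $d(g,\Phi(t))\le e$. Assume $u>e$, and let
$$Z\defeq\Phi(\partial W)\quad\text{and}\quad K\defeq\{g\in G\mid u\le d(g,Z)\le u+\rho_0\}\text{.}$$
Then $f$ misses $KB(u-e-1)Q$. Also, for large $u$,
$$\#K\le(\kappa u+1)^{k+1}(\#B(1))^{u+\rho_0}\le(2\cdot\#B(1))^u\text{.}$$
We claim that $f$ has no extension $W\to Y\setminus KQ$. Given this, for large $v$ we take $u=\lfloor c\log v\rfloor$ and conclude that $\delta_k(v)\ge u-e$, as required.

Suppose that there is such an extension, and let $\Psi$ be a label for it. Then $\Psi$ is $\rho_0$-continuous and misses $K$. So the conditions $d(\Psi(t),Z)<u$ and $d(\Psi(t),Z)>u+\rho_0$ define complementary open subsets of $W$. The first contains $\partial W$, and so it is all of $W$. Let $E_i^\varepsilon$ be the closure of
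$$\{t\in W\mid d(\Psi(t),\Phi(W_i^\varepsilon))<u\}\text{.}$$
These closed sets cover $W$, and $W_i^\varepsilon\subseteq E_i^\varepsilon$. A point of $E_i^0\cap E_i^1$ would give $d(\Phi(W_i^0),\Phi(W_i^1))<2u+\rho_0$, contrary to \eqref{eq:facets}. So there are continuous functions $\varphi_i\colon W\to[0,1]$ with $\varphi_i=\varepsilon$ on $E_i^\varepsilon$. The map $\varphi=(\varphi_0,\dots,\varphi_k)$ sends $W$ into $\partial W$ and sends each facet into itself. Its restriction to $\partial W$ is thus null-homotopic, and is also homotopic to the identity of $\partial W$ along straight lines. This is a contradiction.
\end{proof}

\subsection{Applications}

Combining Propositions~\ref{prop:upper} and~\ref{prop:lower} gives the following criterion.

\begin{corollary}\label{cor:criterion}
Let $G$ be of type $\F_n$, with a plentiful collection $\cA$ of subgroups. Then $G$ is $(n-1)$-connected at infinity. If the members of $\cA$ have exponential growth then $G$ has logarithmic depth, and if they are also conjugate to one another then the depth is uniformly logarithmic. \qed
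\end{corollary}

A group that is not locally finite has an infinite finitely generated subgroup. So Lemma~\ref{lem:micro_plenty} yields:

\begin{theorem}\label{thrm:micro}
Let $G$ be a group of type $\F_n$ acting faithfully by homeomorphisms on a non-empty Hausdorff space. If no rigid stabilizer of a non-empty open set is locally finite, then $G$ is $(n-1)$-connected at infinity. If each of these rigid stabilizers has a finitely generated subgroup of exponential growth, then $G$ has logarithmic depth. If these subgroups can be taken conjugate to one another, then $G$ has uniformly logarithmic depth. \qed
\end{theorem}

By Observation~\ref{obs:F}, the strongest conclusion holds for every group of type $\F_n$ of homeomorphisms of $2^\N$, of $[0,1]$ or of the circle that contains the standard copy of $F$. Examples include $F$, $T$, $V$, and the simple group $S$ of type $\F_\infty$ studied in \cite{lodha23}. With Citation~\ref{cit:F_infty} we obtain in particular:

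\begin{theorem}\label{thrm:LM}
Every Lodha--Moore group has uniformly logarithmic depth. \qed
\end{theorem}

\begin{corollary}[Linear rate of vanishing]\label{cor:balls}
Let $G$ have uniformly logarithmic depth. There is a constant $\lambda$ such that for all $n$, $Y$ and $Q$ there is $C'$ with the following property. For $k<n$ and $r\ge0$, every map $S^k\to Y\setminus B(\lambda r+C')Q$ is null-homotopic in $Y\setminus B(r)Q$.
\end{corollary}

\begin{proof}
Take $K=B(r)$, so $\#K\le(\#B(1))^r$, and put $\lambda=1+C\log\#B(1)$.
\end{proof}

To decide which piecewise projective groups fail to have trivial homotopy at infinity, we use three known results.

\begin{cit}\cite{kropholler93}\label{cit:kropholler}
A torsion-free solvable group of type $\FP_\infty$ has finite cohomological dimension.
\end{cit}

\begin{cit}\cite[Propositions~VIII.6.1 and~VIII.6.7]{brown82}\label{cit:top_degree}
If $G$ is of type $\FP_\infty$ and has finite cohomological dimension $m$, then $H^m(G;\Z G)\ne0$.
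\end{cit}

\begin{cit}\cite[Theorems~13.3.3 and~17.2.1]{geoghegan08}\label{cit:cohomology}
If an infinite group $G$ of type $\F_\infty$ has trivial homotopy groups at infinity, then $H^*(G;\Z G)=0$.
\end{cit}

\begin{theorem}\label{thrm:PP}
Let $H\le\PP$ be of type $\F_n$.
\begin{itemize}
\item[(i)] Either $H$ is metabelian of finite Hirsch length, or $H$ is $(n-1)$-connected at infinity.
\item[(ii)] If $H$ is not solvable, then it has uniformly logarithmic depth.
\item[(iii)] If $H$ is non-trivial and of type $\F_\infty$, then it has trivial homotopy groups at infinity if and only if it is not solvable.
\end{itemize}
\end{theorem}

\begin{proof}
If $H$ is not metabelian, then $H_c\ne1$ by Observation~\ref{obs:germs}, and Lemma~\ref{lem:PP_plenty} provides a plentiful collection. If $H$ is metabelian of infinite Hirsch length, then $[H,H]$ is torsion-free abelian of infinite rank, and Lemma~\ref{lem:normal_plenty} provides one. In both cases Corollary~\ref{cor:criterion} proves (i).

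For (ii), apply Lemma~\ref{lem:PP_plenty} to the subgroup found in Corollary~\ref{cor:exp_subgroup}, and again use Corollary~\ref{cor:criterion}.

In (iii), the non-solvable case follows from (i). If $H$ is solvable, then $H^*(H;\Z H)\ne0$ by Citations~\ref{cit:kropholler} and~\ref{cit:top_degree}. Since $H$ is infinite, Citation~\ref{cit:cohomology} shows that its homotopy groups at infinity are not all trivial.
\end{proof}

For piecewise linear groups, $H_c$ is non-trivial as soon as $H$ is non-abelian. So the same proof gives a dichotomy that applies in particular to subgroups of $F$.

\begin{corollary}
A subgroup of $\PL_+([0,1])$ of type $\F_n$ is either free abelian or $(n-1)$-connected at infinity. \qed
\end{corollary}

We end with the case that our method does not reach. If the rigid stabilizers are locally finite, then the subgroups $A_\alpha$ in Proposition~\ref{prop:push} are finite, and they have to be enlarged as $K$ grows. The constant $\rho_1$ then depends on $K$, and we cannot control the resulting loss in Lemma~\ref{lem:approx}.

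\begin{question}\label{quest:loc_fin}
Let $G$ be a group of type $\F_n$ acting faithfully on a non-empty Hausdorff space, such that every non-empty open set has non-trivial rigid stabilizer. Must $G$ be $(n-1)$-connected at infinity?
\end{question}

\end{document}
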